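\documentclass[11pt]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\Delta^{\circ}}

\title{On the weight hierarchy of codes coming from Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AG codes, weight hierarchy, gonality sequence, Feng-Rao numbers,
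Newton polygons, Noether's theorem.}
\subjclass[2020]{14G50, 14H51, 14M25, 20M14, 94B27}

\begin{document}

\begin{abstract}
The optimal Goppa-like bound for the weight hierarchy of algebraic geometry codes is given by the gonality sequence of the curve, for which the Feng-Rao numbers of a Weierstrass semigroup are lower estimates. We define Feng-Rao numbers for any finite set of lattice points. We prove that, for a wide class of Newton polygons, those of the set of interior points are exactly the gonality sequence of every curve attaining Baker's genus bound, in any characteristic. The class contains all polygons defined by bounds on weighted degrees. This extends both Max Noether's theorem on smooth plane curves and the computation of the Feng-Rao numbers of semigroups with two generators, and the resulting bound holds for codes defined by arbitrary divisors. For every other polygon we determine the $r$th gonality up to an error independent of $r$. We also compute the gonality sequence of all smooth curves on del Pezzo surfaces of degree at least four.
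\end{abstract}

\maketitle

\section{Introduction}

The generalized Hamming weights $\mathrm d_r$ of a linear code (see~\cite{Wei}) are hard to compute, and for algebraic geometry codes (AG codes) one usually settles for lower bounds. For duals of one-point codes, Heijnen and Pellikaan~\cite{HP} bounded them by the generalized Feng-Rao distances $\delta^r_{FR}$ of the Weierstrass semigroup $S=\{\rho_1=0<\rho_2<\cdots\}$. Farr\'an and Munuera~\cite{FM} showed that
\begin{equation}\label{eq:FM}
\delta_{FR}^r(m)=m+1-2g+\E(S,r)\qquad\text{for } m\ge 2c-1,
\end{equation}
where $g$ is the genus, $c$ is the conductor, and $\E(S,r)$ is a constant, the $r$th Feng-Rao number. Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena~\cite{DFGL} proved that $\E(S,r)=\rho_r$ when $S$ has two generators. There are also results for semigroups generated by intervals~\cite{intervals}, for telescopic semigroups with $r=2$~\cite{FGHL}, and general lower bounds~\cite{BLV}.

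A second approach, due to Yang, Kumar and Stichtenoth~\cite{YKS} and to Munuera~\cite{Mun}, applies to every divisor $G$. For a code of length $n$ it gives
\[
\mathrm d_r(C_L(D,G))\ge n-\deg G+\gamma_r,
\]
where $\gamma_r$ is the least degree of a divisor whose Riemann-Roch space has dimension at least $r$. The numbers $\gamma_r$ form the \emph{gonality sequence} of the curve. They cannot be replaced by larger constants, and they satisfy $\E(S,r)\le\gamma_r\le\rho_r$. Thus the gonality sequence is the invariant that the Feng-Rao numbers approximate.

The whole gonality sequence is known for few curves. Besides general curves, bielliptic curves and some curves of small gonality (see~\cite{LM}), the main cases are smooth plane curves, by a theorem of Max Noether (see Hartshorne's proof in~\cite{Har}), and smooth curves on $\mathbb P^1\times\mathbb P^1$~\cite{CDJP}. Larson and Vemulapalli~\cite{LV} described the splitting types of line bundles on curves on Hirzebruch surfaces. For other Newton polygons, Kawaguchi~\cite{Kaw} and Castryck and Cools~\cite{CC} computed the gonality $\gamma_2$ and the Clifford index in characteristic zero. The same two invariants were studied on del Pezzo and other rational surfaces in~\cite{Par}, \cite{Knu} and~\cite{LC}.

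In this paper we compute all the terms. Let $\Int$ be the set of interior lattice points of a polygon $\Delta$ attached to an equation of the curve, and suppose that Baker's bound $g\le\#\Int$ is attained, as it is for a general equation. If $\Delta$ is \emph{split} (Definition~\ref{def:split}), we prove that
\begin{equation}\label{eq:main}
\gamma_r=g-1+r-\max\{\#B\mid A,B\subseteq\Z^2,\ \#A=r,\ A+B\subseteq\Int\}.
\end{equation}
Every polygon cut out of the positive quadrant by upper bounds on weighted degrees is split. When Baker's bound is not attained, the right hand side of~\eqref{eq:main} is still a lower bound, so that the result says something about every plane equation. The formula of~\cite{DFGL}, Noether's formula and the formula of~\cite{CDJP} correspond to particular triangles and to rectangles.

Formula~\eqref{eq:main} is false for some polygons that are not split, and for these we do not obtain exact values. However, for an arbitrary Newton polygon contained in a square of side $w$ we prove that
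\[
2\sqrt{r\area(\Delta)}-3w\le\gamma_r\le 2\sqrt{r\area(\Delta)}\qquad\text{for } 1\le r\le g.
\]

To prove~\eqref{eq:main} we lift the multiplication table of a special divisor to a matrix of adjoint polynomials. The lifted matrix need not have rank one, but its minors are divisible by a high power of the equation of the curve, and this compensates for the excess of rank. The idea of lifting such a table to an ambient surface goes back at least to Reid~\cite{Reid}, and counting dimensions by leading exponents is the basic device of the theory of Newton-Okounkov bodies~\cite{KK}.

Section~\ref{sec:background} expresses the Feng-Rao numbers in terms of sums of sets and relates them to the gonality sequence. Section~\ref{sec:main} contains the proof of~\eqref{eq:main} (Theorem~\ref{main}), the estimate for arbitrary polygons (Theorem~\ref{arbitrary}) and a version for rational surfaces (Theorem~\ref{surfaces}). Section~\ref{sec:examples} gives the consequences for codes, with some examples.

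\section{Feng-Rao numbers and gonality sequences}\label{sec:background}

Let $S\subseteq\mathbb N=\{0,1,\ldots\}$ be a numerical semigroup with set of gaps $\G(S)=\mathbb N\setminus S$, genus $g=\#\G(S)$ and conductor $c$. For a finite set $M\subseteq S$, write $\D(M)=S\cap(M-S)$. The $r$th Feng-Rao distance is
\[
\delta^r_{FR}(m)=\min\{\#\D(M)\mid M\subseteq S\cap[m,\infty),\ \#M=r\},
\]
and $\E(S,r)$ is defined by~\eqref{eq:FM}. The following notion makes no reference to a semigroup.

\begin{defn}
Let $T$ be a finite subset of a lattice and let $r\ge1$. We denote by $\beta(T,r)$ the largest cardinality of a (possibly empty) subset $B$ of the lattice such that $A+B\subseteq T$ for some subset $A$ with $r$ elements. The \emph{$r$th Feng-Rao number} of $T$ is
\[
\E(T,r)=\#T-1+r-\beta(T,r).
\]
\end{defn}

The name is justified by the next result.

\begin{proposition}\label{prop:sumset}
For every numerical semigroup $S$ we have $\E(S,r)=\E(\G(S),r)$.
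\end{proposition}
\begin{proof}
Set $m=2c$ and $\beta=\beta(\G(S),r)$. By~\eqref{eq:FM}, we must show that $\delta^r_{FR}(m)=m-g+r-\beta$. Let $M\subseteq[m,\infty)$ be a set of $r$ integers, and let $J=M-S$. All gaps belong to $J$, whence
\begin{equation}\label{eq:count}
\#\D(M)=m-g+\#(J\cap[m,\infty))-\#(\{0,\ldots,m-1\}\setminus J).
\end{equation}
An element of $M$ minus an element of $\{0,\ldots,m-1\}\setminus J$ is a gap. So the last cardinality is at most $\beta$, and $\#\D(M)\ge m-g+r-\beta$.

Conversely, let $A+B\subseteq\G(S)$ with $\#A=r$ and $\#B=\beta$. After opposite translations of $A$ and $B$ we may assume that $\min A=m$. Then $-B$ is contained in $\{0,\ldots,m-1\}$ and is disjoint from $A-S$. Take as $M$ the $r$ smallest elements of $(A-S)\cap[m,\infty)$. Then $J\subseteq A-S$ and $J\cap[m,\infty)=M$, and~\eqref{eq:count} gives $\#\D(M)\le m-g+r-\beta$.
\end{proof}

From now on $\F$ is a perfect field, and $\chi$ is a smooth, projective, absolutely irreducible curve over $\F$, of genus $g$, with at least one rational point. Divisors are defined over $\F$. As usual, $L(G)$ is the Riemann-Roch space of $G$, and $\Omega(G)$ is the space of differentials with divisor at least $G$. Their dimensions are $\ell(G)$ and $i(G)$. The \emph{gonality sequence} of $\chi$ is
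\[
\gamma_r=\min\{\deg G\mid \ell(G)\ge r\},\qquad r\ge1.
\]

\begin{lemma}\label{lem:RR}
$\gamma_r=g-1+r-\max\{i(G)\mid \ell(G)\ge r\}$.
\end{lemma}
\begin{proof}
The Riemann-Roch formula $\deg G=g-1+\ell(G)-i(G)$ gives one inequality. For the other, take $G$ attaining the maximum, and subtract a rational point repeatedly until $\ell(G)=r$. This does not decrease $i(G)$.
\end{proof}

\begin{remark}\label{rem:compare}
If $S$ is the Weierstrass semigroup of $\chi$ at a rational point $P$, then
\[
\E(S,r)\le\gamma_r\le\rho_r.
\]
Indeed, the orders at $P$ of the nonzero elements of $L(G)$ and of $\Omega(G)$ form sets $A$ and $B$ with $\ell(G)$ and $i(G)$ elements. The sum $A+B$ consists of orders of regular differentials, so $A+B+1\subseteq\G(S)$. Proposition~\ref{prop:sumset} and Lemma~\ref{lem:RR} give the first inequality, and the divisor $\rho_rP$ gives the second.
\end{remark}

\section{Gonality sequences of curves with a given polygon}\label{sec:main}

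We first recall how a polygon describes the regular differentials of a curve. Then we prove some facts on matrices of rational functions, and we apply them to split polygons. The last two subsections deal with arbitrary polygons and with surfaces that need not be toric.

\subsection{Polygons of a plane curve}

Let $R=\F[x^{\pm1},y^{\pm1}]$, and write $z^u=x^iy^j$ for $u=(i,j)\in\Z^2$. For $T\subseteq\Z^2$, let $R_T$ be the span of the monomials $z^u$ with $u\in T$. Given a linear form $v$ and a nonzero $h\in R$, we denote by $v(h)$ the minimum of $v$ on the support of $h$. Note that $v(hh')=v(h)+v(h')$.

\begin{defn}\label{def:split}
Let $f\in R$ be irreducible. A \emph{polygon of $f$} is a bounded set
\[
\Delta=\{u\in\mathbb R^2\mid v(u)\ge v(f)\text{ for all }v\in\mathcal V\},
\]
where $\mathcal V$ is a finite set of nonzero linear forms with integer coefficients. Its set of interior lattice points is
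\[
\Int=\{u\in\Z^2\mid v(u)\ge v(f)+1\text{ for all }v\in\mathcal V\}.
\]
We say that $\Delta$ is \emph{split} if there are sets $A_0,B_0\subseteq\Z^2$, with two elements each, such that $v\ge-1$ on $A_0+B_0$ for all $v\in\mathcal V$.
\end{defn}

The smallest polygon of $f$ is its Newton polygon. Being split is a condition on $\mathcal V$ alone, and it puts no restriction on the size of $\Delta$ or on its number of edges.

\begin{example}\label{ex:affine}
Let $f$ be a polynomial divisible neither by $x$ nor by $y$. Let $\mathcal V$ consist of the two coordinates and of forms $-w_1,\ldots,-w_e$, where each $w_l$ has nonnegative coefficients. Then $\Delta$ is the part of the positive quadrant where each $w_l$ is at most the corresponding weighted degree of $f$. We call it an \emph{affine polygon} of $f$. It is split, with $A_0=\{(0,0),(-1,0)\}$ and $B_0=\{(0,0),(0,-1)\}$.

A polygon with $|v(1,0)|\le1$ for all $v\in\mathcal V$ is also split, with the same $A_0$ and with $B_0=-A_0$.
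\end{example}

No nonzero element of $R_{\Int}$ is a multiple of $f$. Otherwise all the forms in $\mathcal V$ would be positive on the support of the quotient, and $\Delta$ would be unbounded.

In what follows, when $\chi$ and $f$ appear together, $f$ is absolutely irreducible with a two-dimensional Newton polygon, and $\chi$ is the smooth projective model of $f=0$. The next statement is Baker's theorem (see~\cite{Bee} and~\cite[Section 4]{CC}). We recall why it holds in every characteristic.

\begin{lemma}\label{lem:baker}
There is a nonzero differential $\eta$ on $\chi$ such that $\Omega(0)\subseteq R_{\Int}\,\eta$. Hence $g\le\#\Int$, and if $g=\#\Int$ then $\Omega(0)=R_{\Int}\,\eta$.
\end{lemma}
\begin{proof}
Let $X$ be a smooth projective toric surface whose fan contains the rays spanned by the elements of $\mathcal V$, and let $C$ be the closure of $f=0$ in $X$. Every section of $K_X+C$ has the form $h\,dx\wedge dy/(xyf)$ with $h\in R_{\Int}$. Since $H^1(X,K_X)=0$, the residue map sends these sections onto the sections of the dualizing sheaf of $C$. The latter include the regular differentials of the normalization $\chi$. Take as $\eta$ the residue of $dx\wedge dy/(xyf)$.
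\end{proof}

For a finite nonempty set $A\subseteq\Z^2$, let
\[
G_A=-\sum_P\min_{u\in A}\ord_P(z^u)\,P,
\]
where $P$ runs over the places of $\chi$. This is the least divisor whose Riemann-Roch space contains $z^u$ for all $u\in A$.

\begin{lemma}\label{lem:realize}
Suppose that $g=\#\Int$, and let $A+B\subseteq\Int$ with $A$ and $B$ nonempty. Then $\ell(G_A)\ge\#A$ and $i(G_A)\ge\#B$.
\end{lemma}
\begin{proof}
Both $A$ and $B$ have a translate in $\Int$, so each of them gives linearly independent monomials on $\chi$. Let $u'\in B$. The differential $z^uz^{u'}\eta$ is regular for every $u\in A$, which means that $z^{u'}\eta\in\Omega(G_A)$.
\end{proof}

Our aim is to show that no divisor does better than the divisors $G_A$.

\subsection{Technical results}

Let $K=\F(x,y)$ be the field of fractions of $R$. Order $\Z^2$ lexicographically, and let $\nu(h)$ be the least exponent of a nonzero $h\in R$. This extends to a valuation $\nu:K^*\to\Z^2$ with residue field $\F$. Consequently, for a finite-dimensional $\F$-subspace $U\subseteq K$, the set $\nu(U)$ of values of its nonzero elements has exactly $\dim U$ elements.

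Nonempty finite subsets of an ordered group satisfy
\begin{equation}\label{eq:CD}
\#(A+B)\ge\#A+\#B-1.
\end{equation}
Applying $\nu$, we see that the span $UW$ of the products of two nonzero finite-dimensional $\F$-subspaces of $K$ satisfies
\begin{equation}\label{eq:Hopf}
\dim UW\ge\dim U+\dim W-1.
\end{equation}

\begin{lemma}\label{lem:det}
Let $V\subseteq K^k$ be an $\F$-subspace of dimension $r$ containing the standard basis. Then the determinants $\det(\xi_1,\ldots,\xi_k)$, with $\xi_j\in V$, span an $\F$-space of dimension at least $r-k+1$.
\end{lemma}
\begin{proof}
The \emph{type} of a nonzero $\xi\in V$ is the pair $(u,j)$, where $u$ is the least value of $\nu$ on the coordinates of $\xi$, and $j$ is the first position where it is attained. Order the types lexicographically. Vectors of distinct types are independent over $\F$, as one sees by looking at the coordinate singled out by the least type. So there are finitely many types. If $\xi$ and $\xi'$ have the same type, then for some $\lambda\in\F$ the vector $\xi-\lambda\xi'$ is zero or has a larger type. Hence one vector of each type gives a basis of $V$, and there are exactly $r$ types.

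Let $A_j$ be the set of $u$ such that $(u,j)$ is a type. Then $0\in A_j$ and $\sum_j\#A_j=r$. Choose $u_j\in A_j$ and a vector $\xi_j$ of type $(u_j,j)$ for each $j$. The matrix with rows $z^{-u_j}\xi_j$ has its entries in the valuation ring, and its reduction is triangular with nonzero diagonal. Thus $\nu(\det(\xi_1,\ldots,\xi_k))=u_1+\cdots+u_k$. By~\eqref{eq:CD}, at least $r-k+1$ values arise in this way.
\end{proof}

We call a nonempty matrix over $K$ \emph{concise} if its rows are linearly independent over $\F$, and so are its columns. Its rank is always taken over $K$.

\begin{lemma}\label{lem:minors}
Let $M$ be a concise $r\times s$ matrix of rank $k$. There are finite-dimensional $\F$-subspaces $U,W\subseteq K$, with
\[
\dim U\ge r-k+1\quad\text{and}\quad\dim W\ge s-k+1,
\]
such that $UW$ is contained in the $\F$-span of the $k\times k$ minors of $M$.
\end{lemma}
\begin{proof}
Choose an invertible $k\times k$ submatrix $M_0$. Expressing all rows and columns in terms of those that meet $M_0$, we get $M=M_1M_0M_2$, where $M_1$ is $r\times k$, $M_2$ is $k\times s$, and both contain the identity matrix. As $M$ is concise, the rows of $M_1$ are independent over $\F$, and so are the columns of $M_2$.

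Let $\Lambda_1$ and $\Lambda_2$ range over the matrices over $\F$ of sizes $k\times r$ and $s\times k$. Let $U$ be the span of the elements $\det(\Lambda_1M_1)\det M_0$, and let $W$ be the span of the elements $\det(M_2\Lambda_2)$. The bounds on the dimensions follow from Lemma~\ref{lem:det}. The product of two such generators is $\det(\Lambda_1M\Lambda_2)$, which is an $\F$-linear combination of minors of $M$ by the Cauchy-Binet formula.
\end{proof}

\begin{remark}\label{rem:smith}
Suppose that a $k\times k$ matrix over a discrete valuation ring has rank at most one over the residue field. Then its determinant has valuation at least $k-1$, since at most one diagonal entry of its Smith normal form is a unit.
\end{remark}

\subsection{Split polygons}

Lemma~\ref{lem:minors} loses $k-1$ dimensions on each side. On the other hand, Remark~\ref{rem:smith} pushes the minors $k-1$ further steps into the polygon. If the polygon is split, each of these steps gives back one point on each side.

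\begin{proposition}\label{prop:key}
Let $f\in R$ be irreducible, and let $\Delta$ be a split polygon of $f$. Let $M$ be a concise $r\times s$ matrix with entries in $R_{\Int}$, which has rank one modulo $f$. Then $s\le\beta(\Int,r)$.
\end{proposition}
\begin{proof}
Let $k$ be the rank of $M$, and take $U$ and $W$ as in Lemma~\ref{lem:minors}. Let $h$ be a nonzero $\F$-linear combination of $k\times k$ minors. By Remark~\ref{rem:smith}, applied to the localization of $R$ at $(f)$, we have $h=f^{k-1}h'$ with $h'\in R$. For every $v\in\mathcal V$,
\[
v(h')=v(h)-(k-1)v(f)\ge k(v(f)+1)-(k-1)v(f)=v(f)+k.
\]
The point $\nu(h')=\nu(h)-(k-1)\nu(f)$ belongs to the support of $h'$. Therefore, if $A_1=\nu(U)-(k-1)\nu(f)$ and $B_1=\nu(W)$, then $v\ge v(f)+k$ on $A_1+B_1$.

Take $A_0$ and $B_0$ as in Definition~\ref{def:split}, and set
\[
A=A_1+\underbrace{A_0+\cdots+A_0}_{k-1},\qquad B=B_1+\underbrace{B_0+\cdots+B_0}_{k-1}.
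\]
On $A+B$ we have $v\ge v(f)+k-(k-1)$ for all $v\in\mathcal V$, that is, $A+B\subseteq\Int$. By~\eqref{eq:CD}, $\#A\ge\#A_1+k-1\ge r$, and likewise $\#B\ge s$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\chi$ be the smooth model of $f=0$, and let $\Delta$ be a split polygon of $f$. Then, for all $r\ge1$,
\[
\gamma_r\ge\E(\Int,r)-(\#\Int-g).
\]
If $g=\#\Int$, then $\gamma_r=\E(\Int,r)$ for all $r\ge1$.
\end{theorem}
\begin{proof}
Let $G$ be a divisor with $\ell(G)\ge r$ and $s=i(G)\ge1$. Take independent functions $\varphi_1,\ldots,\varphi_r\in L(G)$ and a basis $\omega_1,\ldots,\omega_s$ of $\Omega(G)$. The differentials $\varphi_i\omega_j$ are regular. By Lemma~\ref{lem:baker} we can write $\varphi_i\omega_j=M_{ij}\eta$ with $M_{ij}\in R_{\Int}$. Modulo $f$, the matrix $M=(M_{ij})$ is the product of the column $(\varphi_i)$ and the row $(\omega_j/\eta)$. So it has rank one modulo $f$, and it is concise. Proposition~\ref{prop:key} yields $i(G)\le\beta(\Int,r)$, and the inequality follows from Lemma~\ref{lem:RR}.

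If $g=\#\Int$, then some $G$ with $\ell(G)\ge r$ has $i(G)\ge\beta(\Int,r)$. This is clear when $\beta(\Int,r)=0$, and follows from Lemma~\ref{lem:realize} otherwise. Lemma~\ref{lem:RR} gives the equality.
\end{proof}

For affine polygons the maximum in~\eqref{eq:main} reduces to counting monomials.

\begin{corollary}\label{cor:affine}
Let $\Delta$ be the affine polygon of $f$ given by $w_1,\ldots,w_e$, and suppose that $g=\#\Int$. Let $d_l$ be the degree of $f$ with respect to $w_l$, and define $\kappa\in\Z^e$ by $\kappa_l=d_l-w_l(1,1)-1$. For $t\in\Z^e$, let $\N(t)$ be the number of $u\in\mathbb N^2$ with $w_l(u)\le t_l$ for all $l$. Then
\[
\gamma_r=g-1+r-\max\{\N(\kappa-t)\mid t\in\Z^e,\ \N(t)\ge r\}.
\]
\end{corollary}
\begin{proof}
The set $T=\Int-(1,1)$ is the one counted by $\N(\kappa)$, and it contains the sum of the sets counted by $\N(t)$ and $\N(\kappa-t)$. Conversely, let $A+B\subseteq T$ with $A$ and $B$ nonempty. After opposite translations, both coordinates have minimum zero on $A$, and then $A,B\subseteq\mathbb N^2$. If $t_l$ is the maximum of $w_l$ on $A$, then $\#A\le\N(t)$ and $\#B\le\N(\kappa-t)$. So the maximum in the statement is $\beta(\Int,r)$.
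\end{proof}

Proposition~\ref{prop:key} also applies to binomials, and then it computes Feng-Rao numbers of semigroups.

\begin{corollary}\label{cor:semigroups}
Let $1<a<b$ be coprime, let $\Gamma=\langle a,b\rangle$, and let $d\ge1$ be coprime to $a$. Assume that $d=1$, or $d=b-a$, or $b\ge3ad$. Let $S=\{n\in\mathbb N\mid dn\in\Gamma\}$, with genus $g$. Set $\kappa=ab-a-b-d$ and $\N_d(t)=\#\{n\in\mathbb N\mid t-dn\in\Gamma\}$. Then
\[
\E(S,r)=g-1+r-\max\{\N_d(\kappa-t)\mid t\in\Z,\ \N_d(t)\ge r\}.
\]
\end{corollary}
\begin{proof}
We let the rank two lattice $\Lambda=\{(i,j)\in\Z^2\mid ai+bj\in d\Z\}$ play the role of $\Z^2$. The form $n(i,j)=-(ai+bj)/d$ maps $\Lambda$ onto $\Z$, and its kernel is generated by $(b,-a)$. So, for $f=1-x^by^{-a}$, it induces an isomorphism $\F[\Lambda]/(f)\cong\F[\tau^{\pm1}]$. With $\mathcal V=\{i,j,n\}$ we get
\[
\Int=\{(i,j)\in\Lambda\mid i\ge1,\ j\ge1-a,\ n(i,j)\ge1\}.
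\]
The gaps of $\Gamma$ are the positive integers $ab-ai-bj'$ with $i,j'\ge1$, and this expression is unique. Hence $n$ maps $\Int$ bijectively onto $\G(S)$.

The polygon is split. As $A_0+B_0$ we take $\{-1,0\}^2$ if $d=1$, and $\{(1,-1),(0,0),(-1,1)\}$ if $d=b-a$. If $b\ge3ad$, we take the three points $(i,-1)\in\Lambda$ with $0\le i<3d$.

Call $\mu$ the maximum in the statement. By Proposition~\ref{prop:sumset}, it suffices to prove that
\[
\beta(\G(S),r)\le\beta(\Int,r)\le\mu\le\beta(\G(S),r).
\]
All the sets $A$ and $B$ below may be assumed nonempty.
\begin{enumerate}[1.]
\item Let $A+B\subseteq\G(S)$. For $p\in A$ and $q\in B$, let $M_{pq}$ be the monomial whose exponent is the point of $\Int$ with $n=p+q$. This matrix reduces to $(\tau^p\tau^q)$ modulo $f$, and Proposition~\ref{prop:key} gives the first inequality.

\item Let $A+B\subseteq\Int$. Let $i_0,j_0,n_0$ be the minima of $i,j,n$ on $A$, and let $t=-ai_0-bj_0-dn_0$. On $A$ the form $n$ is injective, and $t-d(n-n_0)=a(i-i_0)+b(j-j_0)\in\Gamma$. Thus $\N_d(t)\ge\#A$. In the same way $B$ gives $t'$ with $\N_d(t')\ge\#B$. The inequalities defining $\Int$ show that $\kappa-t-t'\in a\mathbb N+b\mathbb N+d\mathbb N$. Adding $a$, $b$ or $d$ to the argument does not decrease $\N_d$, so $\N_d(\kappa-t)\ge\#B$.

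\item Let $A$ and $B$ be the sets counted by $\N_d(t)$ and $\N_d(\kappa-t)$. If $p\in A+B+1$, then $ab-a-b-dp\in\Gamma$. Since $ab-a-b\notin\Gamma$, we get $p\in\G(S)$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem:two}
For $d=1$ and $t\ge0$, the symmetry of $\Gamma$ shows that $\N_1(\kappa-t)$ is the number of gaps larger than $t$. The maximum is attained at $t=\rho_r$ and equals $g-(\rho_r+1-r)$. Thus $\E(\Gamma,r)=\rho_r$, which is the main theorem of~\cite{DFGL}. For $d=b-a$ we have $S=\langle a,a+1,\ldots,b\rangle$, a case treated in~\cite{intervals}.
\end{remark}

\subsection{Arbitrary polygons}

Without the splitting condition we use the projection to the $x$-line instead. The next lemma is an elementary relative of the linear version of Kneser's theorem~\cite{HLX}. Related inequalities between splitting types are studied in~\cite{LV} and~\cite{VV}.

\begin{lemma}\label{lem:progression}
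Let $F=F_0(y)$ be a field extension of degree $w$, and let $n\le w-1$. Let $V$ and $W$ be nonzero $F_0$-subspaces of $F$ such that $VW$ lies in the span of $n$ consecutive powers of $y$. Then $\dim V+\dim W\le n+1$.
\end{lemma}
\begin{proof}
Multiplying $V$ by a power of $y$, we may assume that the powers are $1,\ldots,y^{n-1}$. Let $\lambda:F\to F_0$ be the coefficient of $y^{w-1}$ in the basis $1,\ldots,y^{w-1}$. The space $V'=V+yV+\cdots+y^{w-1-n}V$ is orthogonal to $W$ for the nondegenerate form $(\varphi,\psi)\mapsto\lambda(\varphi\psi)$. Hence $\dim V'\le w-\dim W<w$. Each new summand in $V'$ increases the dimension, because the only nonzero subspace stable under $y$ is $F$. So $\dim V'\ge\dim V+w-1-n$.
\end{proof}

\begin{theorem}\label{arbitrary}
Let $\Delta$ be the Newton polygon of $f$, with height $w$ and width $w'$, and suppose that $g=\#\Int$. Then, for $1\le r\le g$,
\[
2\sqrt{r\area(\Delta)}-2w-w'\le\gamma_r\le2\sqrt{r\area(\Delta)}.
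\]
\end{theorem}
\begin{proof}
The boundary of $\Delta$ has at least $3$ and at most $2(w+w')$ lattice points. By Pick's formula,
\begin{equation}\label{eq:pick}
g<\area(\Delta)\le g+w+w'-1.
\end{equation}

We start with the upper bound. Extend each map $u\mapsto\ord_P(z^u)$ linearly to $\mathbb R^2$. The expression for $\deg G_A$ then makes sense for any nonempty compact set $A$. It is monotone and positively homogeneous in $A$, and it is invariant under translations, since principal divisors have degree zero. Its value at $\Delta$ is the self-intersection of the curve in the toric surface of $\Delta$, which is $2\area(\Delta)$ (see~\cite[Section 5.3]{Ful}). Let $\theta=\sqrt{r/\area(\Delta)}<1$. As $\theta\Delta$ has area $r$, averaging shows that one of its translates contains a set $A$ of $r$ lattice points. No nonzero multiple of $f$ is supported on $A$, because $\theta<1$. Hence $\ell(G_A)\ge r$ and $\gamma_r\le\deg G_A\le2\theta\area(\Delta)$.

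For the lower bound, assume that $\Delta$ lies between the heights $0$ and $w$. The function field of $\chi$ has basis $1,y,\ldots,y^{w-1}$ over $F_0=\F(x)$. For $t\in\mathbb N$, let $J_t$ be the set of integers $0<j<w$ such that the horizontal chord of $\Delta$ at height $j$ has length greater than $t$. By convexity, $J_t$ consists of consecutive integers. The numbers $n_t=\#J_t$ are non-increasing, $n_0=w-1$, and $n_t=0$ for $t\ge w'$. A chord of length $l$ is counted in $\lceil l\rceil$ of the sets $J_t$, and it contains at least $\lceil l\rceil-1$ points of $\Int$. Therefore
\begin{equation}\label{eq:chords}
\sum_t n_t\le g+w-1.
\end{equation}

Let $G$ attain the maximum in Lemma~\ref{lem:RR}, and let $s=i(G)$. As $r\le g$, we have $s\ge1$. Put $G'=\dv(\eta)-G$, and let $H$ be the divisor of poles of $x$. For $i,j\in\mathbb N$, let $V_i$ and $W_j$ be the $F_0$-spans of $L(G-iH)$ and $L(G'-jH)$, with dimensions $p_i$ and $q_j$. The direct image of $\mathcal O(G)$ on the $x$-line is a sum of line bundles $\mathcal O(e_l)$, and $p_i$ is the number of $l$ with $e_l\ge i$. Thus $\sum_ip_i=\ell(G)\ge r$, and similarly $\sum_jq_j=s$.

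Let $\varphi\in L(G-iH)$, $\psi\in L(G'-jH)$ and $t=i+j$. Both $\varphi\psi\eta$ and $x^t\varphi\psi\eta$ are regular, so they equal $h\eta$ and $h'\eta$ with $h,h'\in R_{\Int}$. The difference $x^th-h'$ vanishes on $\chi$ and involves only $y,\ldots,y^{w-1}$, so it is zero in $R$. Hence $h$ involves only powers of $y$ with exponent in $J_t$. By Lemma~\ref{lem:progression},
\[
n_{i+j}\ge1\quad\text{and}\quad p_i+q_j\le n_{i+j}+1\qquad\text{whenever }p_i,q_j\ge1.
\]

Let $\mathcal A$ be the union of the rectangles $[i,i+1]\times[0,p_i]$ with $p_i\ge1$, and define $\mathcal B$ in the same way from the $q_j$. Then $\mathcal A+\mathcal B$ lies in the union of the rectangles $[t,t+2]\times[0,n_t+1]$ with $n_t\ge1$. By~\eqref{eq:chords}, the area of this union is
\[
(n_0+1)+\sum_{n_t\ge1}(n_t+1)\le\sigma,\qquad\text{where }\sigma=g+2w+w'-1.
\]
The Brunn-Minkowski inequality gives $\sqrt r+\sqrt s\le\sqrt\sigma$. Consequently
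\[
\gamma_r=g-1+r-s\ge g-1+r-(\sqrt\sigma-\sqrt r)^2=2\sqrt{r\sigma}-2w-w',
\]
and $\sigma\ge\area(\Delta)$ by~\eqref{eq:pick}.
\end{proof}

\subsection{Curves on rational surfaces}

In geometric terms, a polygon is split when the anticanonical system of its toric surface contains the sum of two pencils. In this form the hypothesis makes sense on other surfaces.

\begin{theorem}\label{surfaces}
Let $X$ be a smooth projective rational surface over an algebraically closed field $\F$. Suppose that $-K_X\sim F_1+F_2$, with $h^0(F_1)\ge2$ and $h^0(F_2)\ge2$. Then every smooth irreducible curve $C\subseteq X$ of genus $g$ has
\[
\gamma_r=g-1+r-\max\{h^0(K_X+C-Z)\mid Z\in\operatorname{Pic}X,\ h^0(Z)\ge r\}.
\]
In particular, the gonality sequence of $C$ depends only on its class.
\end{theorem}
\begin{proof}
Restriction to $C$ identifies $H^0(K_X+C)$ with $H^0(K_C)$. If $Z$ and $K_X+C-Z$ both have nonzero sections, then no product of two such sections vanishes identically on $C$. So both spaces of sections restrict injectively, and by Lemma~\ref{lem:RR} the right hand side is at least $\gamma_r$.

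Conversely, let $G$ be a divisor on $C$ with $\ell(G)\ge r$ and $s=i(G)\ge1$. Identify the function field of $X$ with $K$, and choose $H\sim K_X+C$ not having $C$ as a component. As in the proof of Theorem~\ref{main}, we obtain a concise $r\times s$ matrix with entries in $L(H)$ and of rank one along $C$. Let $k$ be its rank, and take $U$ and $W$ as in Lemma~\ref{lem:minors}. By Remark~\ref{rem:smith}, $UW\subseteq L(kH-(k-1)C)$. By~\eqref{eq:Hopf}, the spaces $U'=U\,L(F_1)^{k-1}$ and $W'=W\,L(F_2)^{k-1}$ have dimensions at least $r$ and $s$. Moreover $U'W'\subseteq L(H')$, where
\[
H'=kH+(k-1)(F_1+F_2-C)\sim K_X+C.
\]
If $Z$ is the least divisor with $U'\subseteq L(Z)$, then $W'\subseteq L(H'-Z)$. Hence $h^0(Z)\ge r$ and $h^0(K_X+C-Z)\ge s$, and Lemma~\ref{lem:RR} finishes the proof.
\end{proof}

\begin{example}
The hypothesis holds for $\mathbb P^1\times\mathbb P^1$. It holds for the plane blown up at five points or fewer: take the lines through one point and the conics through the others. This covers all del Pezzo surfaces of degree at least four, where it extends the constancy of the gonality and of the Clifford index (see~\cite{Par} and~\cite{Knu}) to the whole sequence. The hypothesis also holds for the plane blown up at any number of collinear points: take all lines, and the conics through the points.
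\end{example}

\section{Examples and conclusions}\label{sec:examples}

Let $\F$ be finite, let $D$ be a sum of $n$ distinct rational points of $\chi$, and let $G$ be a divisor with support disjoint from $D$. The code $C_L(D,G)$ is the image of $L(G)$ under evaluation at these points, and $C_\Omega(D,G)$ is its dual. The $r$th generalized Hamming weight $\mathrm d_r$ of a code is the least size of the support of an $r$-dimensional subcode. Combining Theorem~\ref{main} with the argument of~\cite{YKS} and~\cite{Mun}, we get the following bounds.

\begin{theorem}\label{codes}
Let $\Delta$ be a split polygon of $f$ with $g=\#\Int$. For every $G$, and every $r$ up to the dimension of the code,
\begin{align*}
\mathrm d_r(C_L(D,G))&\ge n-\deg G+\E(\Int,r+\ell(G-D)),\\
\mathrm d_r(C_\Omega(D,G))&\ge\deg G+2-2g+\E(\Int,r+i(G)).
\end{align*}
For every $r$ and every $m$ with $\E(\Int,r)\le m<n$, the first bound is attained by some $G$ of degree $m$.
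\end{theorem}
\begin{proof}
An $r$-dimensional subcode of $C_L(D,G)$ with support of size $\mathrm d_r$ vanishes on an effective divisor $Z\le D$ of degree $n-\mathrm d_r$. Then $\ell(G-Z)\ge r+\ell(G-D)$, and Theorem~\ref{main} bounds $\deg(G-Z)$ from below. This is the first inequality. The second follows from it, since $C_\Omega(D,G)=C_L(D,K_\chi+D-G)$ for a suitable canonical divisor $K_\chi$.

For the last assertion, take $G_0$ of degree $\gamma_r$ with $\ell(G_0)\ge r$, and an effective $Z\le D$ of degree $m-\gamma_r$. Choose $G\sim G_0+Z$ with support disjoint from $D$. As $m<n$, evaluation is injective on $L(G)$. The image of $L(G-Z)$ has dimension at least $r$ and support of size at most $n-m+\gamma_r$.
\end{proof}

\begin{example}
A $C_{ab}$ curve has a smooth affine equation $y^a-\lambda x^b+\cdots$, where $a$ and $b$ are coprime, $\lambda\neq0$, and the omitted terms have lower degree for $w_1(i,j)=ai+bj$. Hermitian and norm-trace curves are of this kind. Corollary~\ref{cor:affine}, with the count in Remark~\ref{rem:two}, shows that $\gamma_r$ is the $r$th element $\rho_r$ of $\langle a,b\rangle$. (This case can also be deduced from~\cite{DFGL} and Remark~\ref{rem:compare}.) Therefore the bound
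\[
\mathrm d_r(C_\Omega(D,G))\ge\deg G+2-2g+\rho_r,
\]
obtained in~\cite{DFGL} for one-point codes, holds for every divisor $G$.

For a smooth plane curve, Corollary~\ref{cor:affine} with $w_1(i,j)=i+j$ gives Noether's formula. For a smooth curve on $\mathbb P^1\times\mathbb P^1$, with $w_1(i,j)=i$ and $w_2(i,j)=j$, it gives the sequence computed in~\cite{CDJP}.
\end{example}

\begin{example}
Let $\chi$ be the Kummer curve $y^a=h(x)$, where $a\ge2$ is prime to the characteristic and $h$ is separable of degree $b\ge2$. We do not assume that $a$ and $b$ are coprime. The formulas of Hurwitz and Pick show that $g$ is the number of interior lattice points of the triangle with vertices $(0,0)$, $(b,0)$ and $(0,a)$, so Corollary~\ref{cor:affine} applies.

For instance, the curve $x^9+y^6=1$ over $\F_{289}$ has genus $19$. It is covered by the Hermitian curve, so it is maximal and has $936$ rational points. Here $w_1(i,j)=2i+3j$ and $\kappa=12$, and the values of $\N(0),\ldots,\N(12)$ are
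\[
1,\ 1,\ 2,\ 3,\ 4,\ 5,\ 7,\ 8,\ 10,\ 12,\ 14,\ 16,\ 19.
\]
The row GS below shows the gonality sequence, that is, the gain over the Goppa bound. The row CI shows the estimate $2r+2$ that one would get from the Clifford index of the curve, which is $4$.
\begin{center}
\begin{tabular}{|c|ccccccccccc|}
\hline
$r$&2&3&4&5&6&7&8&9&10&11&12\\
\hline
GS&6&9&12&15&17&18&21&23&24&26&27\\
\hline
CI&6&8&10&12&14&16&18&20&22&24&26\\
\hline
\end{tabular}
\end{center}
\end{example}

We close by showing that Theorem~\ref{main} needs some hypothesis on the polygon.

\begin{example}
Let $\Delta$ be the triangle with vertices $(2,0)$, $(0,2)$ and $(-2,-2)$, which is already exceptional in~\cite{CC}. Then $\Int=\{(0,0),(1,0),(0,1),(-1,-1)\}$. The twelve differences of distinct elements of this set are all different, so $\beta(\Int,2)=1$ and $\E(\Int,2)=4$. A general curve with this Newton polygon has genus four, and over an algebraically closed field it has $\gamma_2\le3$. Thus~\eqref{eq:main} fails here. For polygons that are not split, the exact value of $\gamma_r$ within the range given by Theorem~\ref{arbitrary} remains open.
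\end{example}

\begin{thebibliography}{99}

\bibitem{Bee} P. Beelen, ``A generalization of Baker's theorem'', {\em Finite Fields Appl.} {\bf 15}, 558--568 (2009).

\bibitem{BLV} M. Bras-Amor\'os, K. Lee and A. Vico-Oton, ``New lower bounds on the generalized Hamming weights of AG codes'', {\em IEEE Trans. Inform. Theory} {\bf 60}, 5930--5937 (2014).

\bibitem{CC} W. Castryck and F. Cools, ``Linear pencils encoded in the Newton polygon'', {\em Int. Math. Res. Not.} (2017), arXiv:1402.4651.

\bibitem{CDJP} F. Cools, M. D'Adderio, D. Jensen and M. Panizzut, ``Brill-Noether theory of curves on $\mathbb P^1\times\mathbb P^1$: tropical and classical approach'', arXiv:1709.07254.

\bibitem{intervals} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, ``On the generalized Feng-Rao numbers of numerical semigroups generated by intervals'', {\em Math. Comp.} {\bf 82}, 1813--1836 (2013).

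\bibitem{DFGL} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, ``On the weight hierarchy of codes coming from semigroups with two generators'', {\em IEEE Trans. Inform. Theory} {\bf 60} (2014), arXiv:1306.2862.

\bibitem{FGHL} J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez, B. A. Heredia and M. J. Leamer, ``The second Feng-Rao number for codes coming from telescopic semigroups'', {\em Des. Codes Cryptogr.} {\bf 86} (2018), arXiv:1603.09301.

\bibitem{FM} J. I. Farr\'an and C. Munuera, ``Goppa-like bounds for the generalized Feng-Rao distances'', {\em Discrete Appl. Math.} {\bf 128}, 145--156 (2003).

\bibitem{Ful} W. Fulton, {\em Introduction to Toric Varieties}, Princeton University Press (1993).

\bibitem{Har} R. Hartshorne, ``Generalized divisors on Gorenstein curves and a theorem of Noether'', {\em J. Math. Kyoto Univ.} {\bf 26}, 375--386 (1986).

\bibitem{HP} P. Heijnen and R. Pellikaan, ``Generalized Hamming weights of $q$-ary Reed-Muller codes'', {\em IEEE Trans. Inform. Theory} {\bf 44} (1998).

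\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, ``A generalization of an addition theorem of Kneser'', {\em J. Number Theory} {\bf 97}, 1--9 (2002).

\bibitem{KK} K. Kaveh and A. G. Khovanskii, ``Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory'', {\em Ann. of Math.} {\bf 176}, 925--978 (2012).

\bibitem{Kaw} R. Kawaguchi, ``The gonality and the Clifford index of curves on a toric surface'', {\em J. Algebra} {\bf 449} (2016), arXiv:1310.5213.

\bibitem{Knu} A. L. Knutsen, ``Exceptional curves on Del Pezzo surfaces'', {\em Math. Nachr.} {\bf 256}, 58--81 (2003).

\bibitem{LM} H. Lange and G. Martens, ``On the gonality sequence of an algebraic curve'', {\em Manuscripta Math.} {\bf 137} (2012), arXiv:1007.2542.

\bibitem{LV} H. Larson and S. Vemulapalli, ``Brill-Noether theory of smooth curves in the plane and on Hirzebruch surfaces'', arXiv:2408.12678.

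\bibitem{LC} M. Lelli-Chiesa, ``Green's conjecture for curves on rational surfaces with an anticanonical pencil'', {\em Math. Z.} {\bf 275} (2013), arXiv:1207.6993.

\bibitem{Mun} C. Munuera, ``On the generalized Hamming weights of geometric Goppa codes'', {\em IEEE Trans. Inform. Theory} {\bf 40}, 2092--2099 (1994).

\bibitem{Par} G. Pareschi, ``Exceptional linear systems on curves on Del Pezzo surfaces'', {\em Math. Ann.} {\bf 291}, 17--38 (1991).

\bibitem{Reid} M. Reid, ``Special linear systems on curves lying on a K3 surface'', {\em J. London Math. Soc.} (2) {\bf 13}, 454--458 (1976).

\bibitem{VV} R. Vakil and S. Vemulapalli, ``Tschirnhausen bundles of covers of the projective line'', preprint (2024).

\bibitem{Wei} V. Wei, ``Generalized Hamming weights for linear codes'', {\em IEEE Trans. Inform. Theory} {\bf 37} (1991).

\bibitem{YKS} K. Yang, P. V. Kumar and H. Stichtenoth, ``On the weight hierarchy of geometric Goppa codes'', {\em IEEE Trans. Inform. Theory} {\bf 40}, 913--920 (1994).

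\end{thebibliography}
\end{document}
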